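# Center-of-mass cuts are dense, and carry every spin, for Bondi–Metzner–Sachs charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helfer showed that the center of mass defined by the Dray–Streubel charges has an infinite-dimensional ambiguity. I show that in the presence of radiation the ambiguity is total, even if the center of mass is required to be the cut on which the charges are evaluated. Every cut meeting the support of the Bondi news is a uniform limit of such self-consistent centers of mass, whose spin may be prescribed at will. No other cut has this property. The sharp regularity thresholds are found, and there is a corresponding result for foliations, with any prescribed spin history. Where the radiation field is non-zero, the conclusions hold for the whole Compère–Nichols family of charges.

## 1. Introduction

The Bondi–Metzner–Sachs (BMS) charges of Dray and Streubel (1984) give an angular momentum $\mathbf M_{ab}(z_{\rm act},z_{\rm pas})$ depending on two cuts of future null infinity $\mathcal I^+$. The *active* cut is where the charge integrals are taken, and the *passive* cut is the origin. Helfer (2021) fixed the active cut and looked for the passive cuts about which the rest-frame mass moments vanish. He found one, up to time translation, in each class of the quotient Supertranslations/Translations. He also noted that the spin is not supertranslation-invariant, and raised the possibility that an ancillary condition might restrict the candidates.

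Helfer's centers of mass form an affine subspace of codimension three, closed in the uniform norm, and nearby ones have nearby spins. Conversely, for a fixed origin the charges are continuous under uniform convergence of the active cut (Chen et al 2022). One might therefore expect the charges to give at least approximate information about the center of mass and the spin.

There is also an obvious condition to impose. A center of mass should not depend on an unrelated, arbitrary, active cut. Put $\mathbf J_{ab}(z)=\mathbf M_{ab}(z,z)$, which is the quantity usually computed, and let $\mathbf P_a(z)$ be the Bondi–Sachs energy–momentum. I will call $z$ a *self-consistent center of mass* if

$$\mathbf J_{ab}(z)\,\mathbf P^b(z)=0 .\tag{1}$$

This condition is BMS-invariant and uses no additional structure.

The first, simpler, result is that (1) eliminates none of Helfer's classes. The main result is that it imposes no approximate restriction either:

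> Every cut meeting the support of the news can be uniformly approximated by smooth self-consistent centers of mass having any prescribed spin.

Cuts which miss the support of the news do not have this property. Where the radiation field $\psi_4$ is non-zero, one can say more:

- It is enough to alter the cut near three directions.
- The approximation is possible in $W^{1,q}$ exactly when $q<3$.
- Any foliation by such cuts can be approximated by a foliation by centers of mass, with any prescribed spin history.

The space–time is held fixed throughout. The effect comes from terms in $\mathbf J(z)$ which are quadratic and cubic in the gradient of $z$.

The closest earlier work, besides Helfer's, is that of Chen et al (2022). They used oscillating cuts to show that, for a fixed BMS generator, the charges of Compère and Nichols (2021) are discontinuous except in the Dray–Streubel case. I take the idea of oscillating cuts from them. Here the generator follows the cut, the Dray–Streubel case is included, and the conclusion is that all six components can be given arbitrary values exactly. That gradient terms occur can be seen in the finite transformation laws (Barnich and Troessaert 2016, Chen et al 2023); the question here is what values they can produce.

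The use of corrugations goes back to Nash (1954) and is standard in the calculus of variations (Dacorogna 2008). At spatial infinity, Huang et al (2011) prescribed the angular momentum and center of mass by small perturbations, but those change the space–time.

*Organization, conventions and background.* Section 2 collects the facts used about the charges, section 3 gives the statements and proofs, and section 4 is a discussion. The space–time is vacuum near $\mathcal I^+$, with smooth Bondi data and future-timelike $\mathbf P_a$. All cuts are smooth. The signature is $+---$, and Newton's constant and the speed of light are unity. The Bondi quantities are normalized as in Elhashash and Nichols (2021).

## 2. Preliminaries

Fix Bondi coordinates $(u,x)\in\mathbb R\times S^2$ on $\mathcal I^+$. Write $D_A$ for the derivative on the unit sphere, $\oint$ for the integral over it, and a dot for $\partial_u$. The mass aspect is $m$, the shear is $C_{AB}$, and the news is $N_{AB}=\dot C_{AB}$. The tensor $\dot N_{AB}$ represents $\psi_4$. Supports are closed subsets of $\mathcal I^+$.

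Let $H$ be the trace-free Hessian. Its kernel consists of the translations. The shear of the cut $u=z(x)$ is

$$C_z=C\circ z-2Hz,\qquad (C\circ z)(x)=C(z(x),x).$$

The Lorentz algebra $\mathfrak g$ consists of the conformal Killing fields $Y$ of the sphere. I identify skew tensors such as $\mathbf J_{ab}$ with elements of $\mathfrak g^*$. Put

$$\omega=\tfrac12D_AY^A,\qquad \delta_Y=\mathcal L_Y-\omega ,$$

with $\delta_Y$ acting on functions and on symmetric trace-free covariant tensors.

In a stereographic coordinate the metric is $2g\,d\zeta\,d\bar\zeta$, and $Y=c\,\partial+\bar c\,\bar\partial$ with $c$ a polynomial in $\zeta$ of degree at most two. Thus a non-zero $Y$ has one or two zeros on the sphere. Let $*$ multiply $c$ by $i$, and likewise the $d\zeta^2$ component of a symmetric trace-free tensor. On such tensors, $*$ and $\delta_Y$ commute, and both are skew for $\oint E\cdot F=\oint E^{AB}F_{AB}$. We also have the standard identities

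$$H\delta_Yf=\delta_YHf,\qquad \oint(*Hf)\cdot Hf'=0 .\tag{2}$$

They express the Lorentz covariance of $\eth^2$ and the reality of $\eth'^2\eth^2$ (Penrose and Rindler 1986).

A BMS generator has the form $\xi=(f+u\omega)\partial_u+Y$. Two facts about its Dray–Streubel charge $Q[\xi;z]$ will be used. It is linear in $\xi$, with $Q[f\partial_u;0]=(4\pi)^{-1}\oint fm$. And it obeys the flux law

$$Q[\xi;z]-Q[\xi;0]=-\frac1{32\pi}\oint\int_0^{z}N\cdot\big[(f+u\omega)N+\delta_YC-2Hf\big]\,du\tag{3}$$

(Ashtekar and Streubel 1981, Dray 1985, Grant et al 2021; for this form see Elhashash and Nichols 2021, equations (2.8)–(2.12)).

The generators tangent to a cut $z_{\rm pas}$ have $f=\delta_Yz_{\rm pas}$, and their charges at $z_{\rm act}$ make up $\mathbf M(z_{\rm act},z_{\rm pas})$. The charges of translations make up $\mathbf P$. For a translation $\tau$,

$$\mathbf M_{ab}(z_{\rm act},z+\tau)=\mathbf M_{ab}(z_{\rm act},z)+\mathbf P_a\tau_b-\mathbf P_b\tau_a,\qquad \mathbf P=\mathbf P(z_{\rm act}).\tag{4}$$

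The Compère–Nichols angular momenta of a cut about itself are

$$\mathbf J^\kappa(z)(Y)=\mathbf J(z)(Y)+\frac{\kappa}{32\pi}K_Y(C_z),\qquad K_Y(E)=\oint Y^A\Big(E_{AB}D_CE^{BC}+\tfrac14D_A|E|^2\Big).\tag{5}$$

Their parameter is $\alpha=1-\kappa$. The Dray–Streubel case is $\kappa=0$.

Finally, I will say that a functional of $z$ has *order zero* if it equals $\oint\ell(z(x),x)$ for some smooth $\ell$. Such functionals are continuous in the uniform norm. By (3), the components of $\mathbf P$ have order zero. So does any functional $\oint b^A(z(x),x)D_Az$, since the divergence theorem turns it into $-\oint\int_0^zD_Ab^A\,du$. Equality up to a functional of order zero is written $\simeq$.

## 3. Spin and center of mass on self-consistent cuts

### 3.1. The translation classes

First let us see that Helfer's ambiguity survives condition (1). The decay hypotheses below are used only in this subsection.

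**Proposition.** *Suppose $|N|+|DN|=O(|u|^{-1-\delta})$ as $|u|\to\infty$ for some $\delta>0$, and that the limit of $\mathbf P$ as $u\to+\infty$ is timelike. Then for every cut $z$ and every real $t$ there is a translation $\tau$ such that $z+\tau$ satisfies (1), with $\tau^a\mathbf P_a=t|\mathbf P|$ there.*

*Proof.* For fixed $\xi$, the integrand in (3) is absolutely integrable over $\mathcal I^+$. So $\mathbf M(z_{\rm act},z)$ and $\mathbf P(z_{\rm act})$ are bounded independently of $z_{\rm act}$. Also $\mathbf P(z_{\rm act})$ is the final energy–momentum plus a future-causal or zero vector, so $|\mathbf P|$ is bounded away from zero. Hence

$$\tau_a\mapsto t\,\frac{\mathbf P_a}{|\mathbf P|}+\frac{\mathbf M_{ab}(z+\tau,z)\mathbf P^b}{|\mathbf P|^2},\qquad \mathbf P=\mathbf P(z+\tau),$$

is a bounded continuous map of $\mathbb R^4$. It has a fixed point by Brouwer's theorem. There $\tau^a\mathbf P_a=t|\mathbf P|$, and contracting (4) with $\mathbf P^b$ gives (1). ∎

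### 3.2. Dependence on the cut

For a $u$-dependent symmetric trace-free tensor $F$ and a covector $p$, put

$$T_Y[F](p)=\dot F(p,p)\,Y(p)+2\,(\operatorname{div}F)(p)\,Y(p)+(\mathcal L_YF)(p,p).\tag{6}$$

Here $Y(p)=Y^Ap_A$ and $F(p,p)=F_{AB}p^Ap^B$. Angular derivatives of $F$ are taken at fixed $u$.

**Lemma 1.** *With $p=Dz$, and the coefficients evaluated at $u=z(x)$,*

$$\mathbf J^\kappa(z)(Y)\simeq\frac1{32\pi}\oint\Big\{T_Y[N](p)+\kappa\,T_{*Y}[*N](p)\Big\}.\tag{7}$$

*Proof.* For a $u$-dependent symmetric trace-free $E$, define

$$I_Y[E]=\oint(E\circ z)\cdot H\delta_Yz .$$

Put $f=\delta_Yz$ in (3). The term $Q[\xi;0]$ and the terms not containing $Hf$ are at most linear in $p$, so they have order zero. The remaining term is

$$\frac1{16\pi}\oint(C\circ z-C|_{u=0})\cdot H\delta_Yz .$$

The part containing $C|_{u=0}$ is linear in $z$, and has order zero after integration by parts. Thus

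$$\mathbf J(z)(Y)\simeq\frac1{16\pi}I_Y[C].\tag{8}$$

Next consider $K_Y$. Write $E=g^{1/2}(\sigma\,d\zeta^2+\bar\sigma\,d\bar\zeta^2)$, so that

$$\delta_Y\sigma=c\,\partial\sigma+\bar c\,\bar\partial\sigma+\tfrac32\sigma\,\partial c-\tfrac12\sigma\,\bar\partial\bar c .$$

Relative to $i\,d\zeta\wedge d\bar\zeta$, the integrands of $K_Y(E)$ and of $\frac12\oint(*E)\cdot\delta_{*Y}E$ are respectively

$$\operatorname{Re}\big[c(3\sigma\partial\bar\sigma+\bar\sigma\partial\sigma)\big],\qquad \operatorname{Re}\big[c(\bar\sigma\partial\sigma-\sigma\partial\bar\sigma)+2|\sigma|^2\partial c\big].$$

Their sum is $2\operatorname{Re}\partial(c|\sigma|^2)$, which represents the divergence $\frac12D_A(Y^A|E|^2)$. Therefore

$$K_Y(E)=-\tfrac12\oint(*E)\cdot\delta_{*Y}E .$$

The bilinear form on the right is symmetric, because $*$ and $\delta_{*Y}$ are commuting skew operators. By (2), $K_Y(Hz)=0$. Since $K_Y(C\circ z)$ is at most linear in $p$,

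$$K_Y(C_z)=K_Y(C\circ z)+2I_{*Y}[*C]\simeq2I_{*Y}[*C].\tag{9}$$

It remains to show that $I_Y[E]\simeq\frac12\oint T_Y[F](p)$, where $F=\dot E$. By (2) and skewness,

$$I_Y[E]=-\oint Y(p)F^{AB}D_Ap_B-\oint(\delta_YE)^{AB}D_Ap_B .\tag{10}$$

Integrating by parts, the second term is $\simeq\oint(\mathcal L_YF-\omega F)(p,p)$. The first term equals

$$\oint\Big\{\dot F(p,p)Y(p)+(\operatorname{div}F)(p)Y(p)+F^{AB}(D_AY^C)p_Bp_C+\tfrac12F^{AB}Y^CD_C(p_Ap_B)\Big\}.$$

One more integration by parts replaces the last summand by

$$-\tfrac12\dot F(p,p)Y(p)-\tfrac12(Y^CD_CF)(p,p)-\omega F(p,p).$$

The conformal Killing equation gives

$$F^{AB}(D_AY^C)p_Bp_C-\tfrac12(Y^CD_CF)(p,p)=2\omega F(p,p)-\tfrac12(\mathcal L_YF)(p,p).$$

So the first term of (10) is

$$\oint\Big\{\tfrac12\dot F(p,p)Y(p)+(\operatorname{div}F)(p)Y(p)+\omega F(p,p)-\tfrac12(\mathcal L_YF)(p,p)\Big\}.$$

Adding the second gives $\frac12\oint T_Y[F](p)$. With (8) and (9), this proves (7). ∎

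As a check, take $Y=\partial_\phi$ and $z=k^{-1}f(\theta)\sin k\phi$, with $f$ vanishing near the poles. As $k\to\infty$, the term proportional to $\kappa$ in (7) tends to

$$\frac{\kappa}{64\pi}\oint f^2\big(\partial_\theta N^{\theta\phi}+3\cot\theta\,N^{\theta\phi}\big),$$

which is the discontinuity found by Chen et al (2022). On these sinusoidal cuts the cubic term averages to zero. We shall use asymmetric profiles, for which it does not.

Define the *degree* $d$ of a cut $z_0$ by:

- $d=3$ if $z_0$ meets the support of $\dot N$;
- $d=2$ if it meets the support of $N$ but not that of $\dot N$;
- $d=0$ otherwise.

Use real stereographic coordinates $x\in\mathbb R^2$, and write $\nabla$ for the coordinate gradient. Lemma 1 says that

$$\mathbf J^\kappa(z)=\int L(z(x),x,\nabla z(x))\,d^2x ,\tag{11}$$

where $L(u,x,p)$ is smooth and $\mathfrak g^*$-valued. For $(u,x)$ in a band about $z_0$, it is a polynomial in $p$ of degree at most $d$. Let $L_d$ be its part of degree $d$.

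### 3.3. Wrinkles

For a point $x$ and a profile $\varphi\in C_c^\infty(\mathbb R^2)$, put

$$v(x,\varphi)=\int L_d\big(z_0(x),x,\nabla\varphi(y)\big)\,d^2y\in\mathfrak g^* .\tag{12}$$

This will be the change in angular momentum made by a small wrinkle of shape $\varphi$ at $x$.

**Lemma 2.** *Every element of $\mathfrak g^*$ is a finite non-negative combination of the $v(x,\varphi)$ in each of the following cases:*

*(i) $d=3$, and $x$ ranges over any three distinct points at which $\dot N\ne0$ on $z_0$;*

*(ii) $d=2$, $\kappa\notin\{-\frac12,-2\}$, and $x$ is unrestricted.*

*Proof.* A proper convex cone in $\mathfrak g^*$ lies in a closed half-space. So if the claim fails, there is a $Y\neq0$ with $v(x,\varphi)(Y)\ge0$ for all the $x$ and $\varphi$ allowed.

Take a bump function $\chi\geq0$, a covector $p\neq0$, and

$$\varphi(y)=k^{-1}\chi(y)\,\vartheta(k\,p\cdot y),\qquad \vartheta(s)=\sin s+\tfrac12\sin2s .$$

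The means of $\vartheta'^2$ and $\vartheta'^3$ are $1$ and $3/4$, both positive. Letting $k\to\infty$, we find

$$L_d(z_0(x),x,p)(Y)\ge0\quad\text{for all }p.\tag{13}$$

Write $N=\nu\,d\zeta^2+\bar\nu\,d\bar\zeta^2$ and $\beta=p^\zeta$. Then

$$N(p,p)=2\operatorname{Re}(\nu\beta^2),\qquad Y(p)=g(c\bar\beta+\bar c\beta),\qquad(\operatorname{div}N)(p)=2g^{-1}\operatorname{Re}(\beta\,\bar\partial\nu),$$

and $(\mathcal L_YN)_{\zeta\zeta}=c\,\partial\nu+2\nu\,\partial c+\bar c\,\bar\partial\nu$. The starred term in (7) is obtained by the substitution $(c,\nu)\mapsto(ic,i\nu)$.

In case (i), the left side of (13) is a positive multiple of

$$\operatorname{Re}\big[(1-\kappa)\,\dot\nu\,c\,\beta^2\bar\beta+(1+\kappa)\,\dot\nu\,\bar c\,\beta^3\big].$$

This is odd in $\beta$, so it vanishes identically. Its two terms have different frequencies in $\arg\beta$, and so they vanish separately. Since $\dot\nu\neq0$, and $1-\kappa$ and $1+\kappa$ are not both zero, we get $c=0$. Thus $Y$ has three zeros, a contradiction.

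In case (ii), the news is independent of $u$ near $z_0$ and is not identically zero there. The left side of (13) is a positive multiple of

$$2(1-\kappa)\operatorname{Re}(c\,\bar\partial\nu)\,|\beta|^2+\operatorname{Re}\Big\{\big[(1-\kappa)(c\,\partial\nu+2\nu\,\partial c)+3(1+\kappa)\,\bar c\,\bar\partial\nu\big]\beta^2\Big\}.\tag{14}$$

Averaging over $\arg\beta$ shows that $(1-\kappa)Y^AD^BN_{AB}\ge0$ everywhere. The integral of this function is zero, because $N$ is symmetric and trace-free and $Y$ is conformal Killing. So the first term of (14) vanishes. The second changes sign under $\beta\mapsto i\beta$, so it vanishes too.

Now $h=c^2\nu$ is a smooth complex function on the whole sphere. Multiplying the square bracket in (14) by $c^2$ gives

$$(1-\kappa)\,c\,\partial h+3(1+\kappa)\,\bar c\,\bar\partial h=0 ,$$

and hence $|1-\kappa|\,|\partial h|=3|1+\kappa|\,|\bar\partial h|$. On the other hand $\int_{S^2} dh\wedge d\bar h=0$, so

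$$\int|\partial h|^2\,d^2x=\int|\bar\partial h|^2\,d^2x .$$

For $\kappa\notin\{-\frac12,-2\}$ we have $|1-\kappa|\ne3|1+\kappa|$, so $h$ is constant. It vanishes at a zero of $Y$, and therefore everywhere. Then $N=0$ near $z_0$, a contradiction. ∎

In either case of the lemma, express a basis of $\mathfrak g^*$ and its negatives as non-negative combinations. This gives finitely many $v_j=v(x_j,\varphi_j)$, and continuous piecewise-linear functions $\lambda_j\ge0$, with

$$\sum_j\lambda_j(b)\,v_j=b\qquad\text{for all }b\in\mathfrak g^* .\tag{15}$$

Replacing $\varphi(y)$ by $\rho\,\varphi((y-y_0)/\rho)$ multiplies $v$ by $\rho^2$. We may therefore assume that the $\varphi_j$ have disjoint supports in the open unit square.

For an integer $n\geq1$, tile that square with small copies of each profile:

$$\varphi_j^{(n)}(y)=\frac1n\sum_{e\in\{0,\dots,n-1\}^2}\varphi_j(ny-e).$$

This preserves the integrals (12), the bounds on the gradients, and the disjointness of the supports. The wrinkle of angular size $r$ is

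$$w(x)=r^{1-2/d}\sum_j\lambda_j(b)^{1/d}\,\varphi_j^{(n)}\Big(\frac{x-x_j}{r}\Big).\tag{16}$$

For small $r$ the summands have disjoint supports. Uniformly in $n$, and for $b$ in a bounded set,

$$\|w\|_\infty=O(r^{1-2/d}/n),\qquad\|\nabla w\|_\infty=O(r^{-2/d}),\qquad\operatorname{area}(\operatorname{supp}w)=O(r^2).\tag{17}$$

Suppose $r$ and $\|w\|_\infty$ are small, and compare (11) for $z_0+w$ and for $z_0$. The integrands differ only on the support of $w$. There, the terms of degree less than $d$ in $\nabla w$ contribute $O(r^2\,r^{-2(d-1)/d})=O(r^{2/d})$.

In the terms of degree $d$, we may freeze the coefficients at $(z_0(x_j),x_j)$ with an error $O(r+\|w\|_\infty)$, because $\int|\nabla w|^d$ is bounded. The frozen terms give exactly $\sum\lambda_j(b)v_j$. So

$$\mathbf J^\kappa(z_0+w)=\mathbf J^\kappa(z_0)+b+O\big(r^{2/d}+\|w\|_\infty\big).\tag{18}$$

### 3.4. Spin and center of mass

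Let $\mathbf B$ be any map from cuts to $\mathfrak g^*$ which is continuous in the uniform norm. It is the value we wish the angular momentum to take, and may be a constant.

**Theorem 1.** *Let $z_0$ be a cut of degree $d$.*

*(a) Suppose $d=3$, or $d=2$ and $\kappa\notin\{-\frac12,-2\}$. Then there are smooth cuts $z_k$ with*

$$\mathbf J^\kappa(z_k)=\mathbf B(z_k),$$

*which converge to $z_0$ in the Hölder space $C^{0,\gamma}$ for every $\gamma<1$, and in $W^{1,q}$ for every $1\le q<d$.*

*(b) These exponents are sharp. If $d\geq2$, and $z_k\to z_0$ uniformly and in $W^{1,d}$, then $\mathbf J^\kappa(z_k)\to\mathbf J^\kappa(z_0)$. If $d=0$, uniform convergence alone gives this conclusion.*

*Proof.* In (b), the coefficients in (7) converge uniformly. The monomials of degree at most $d$ in $Dz_k$ converge in $L^1$, by Hölder's inequality. This proves (b).

For (a) with $d=3$, we may assume that $\dot N$ is non-zero somewhere on $z_0$. Indeed, this is true of $z_0+t$ for some sequence of constants $t\to0$, and we can pass to a diagonal sequence. Lemma 2 then applies in both cases.

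Take $n=\lceil e^{1/r}\rceil$ in (16). Let $b$ range over the closed unit ball about $b_0=\mathbf B(z_0)-\mathbf J^\kappa(z_0)$. The map

$$b\mapsto b-\mathbf J^\kappa(z_0+w)+\mathbf B(z_0+w)\tag{19}$$

is continuous. By (18), it tends uniformly to the constant $b_0$ as $r\to0$. For small $r$ it therefore has a fixed point, at which $\mathbf J^\kappa(z_0+w)=\mathbf B(z_0+w)$.

By (17), $\int|\nabla w|^q=O(r^{2-2q/d})$, which tends to zero for $q<d$. The Hölder seminorm of $w$ is $O(\|w\|_\infty^{1-\gamma}\|\nabla w\|_\infty^\gamma)$. This tends to zero for $\gamma<1$, since $n$ grows faster than any power of $1/r$. ∎

To apply this to the center of mass, refer components to the rest frame of $\mathbf P$ obtained from the Bondi frame by a pure boost. For $S\in\mathbb R^3$, let $\mathbf B_S(\mathbf P)$ be the skew tensor whose time-space part in that frame is zero and whose space-space part is $S$. This is smooth in $S$ and $\mathbf P$. The equation $\mathbf J(z)=\mathbf B_S(\mathbf P(z))$ says exactly that $z$ is a self-consistent center of mass with spin $S$. Since $\mathbf P$ has order zero, Theorem 1 with $\kappa=0$ gives the main result.

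**Corollary.** *If $z_0$ meets the support of the news, then for every $S\in\mathbb R^3$ it is a uniform limit of self-consistent Dray–Streubel centers of mass with spin $S$. If it does not, it is such a limit only if it is itself a self-consistent center of mass with spin $S$.*

In particular, if every cut meets the support of the news, then the centers of mass with any one given spin are dense among all cuts.

When the radiation field is non-zero on the cut, very little else need be disturbed.

**Theorem 2.** *Let $\kappa$ be arbitrary, and suppose $\dot N$ is non-zero somewhere on $z_0$.*

*(a) Choose any three distinct points of $z_0$ at which $\dot N\neq0$. There are cuts $z_k\to z_0$ uniformly, with $\mathbf J^\kappa(z_k)=\mathbf B(z_k)$, which agree with $z_0$ outside discs shrinking to these points. Their shears converge to that of $z_0$ in $L^q$ for every $1\le q<6/5$.*

*(b) If $z_k\to z_0$ uniformly and the shears converge to that of $z_0$ in $L^{6/5}$, then $\mathbf J^\kappa(z_k)\to\mathbf J^\kappa(z_0)$.*

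*(c) If $N$ is also non-zero somewhere on $z_0$, the cuts in Theorem 1(a) can be chosen with $\mathbf P(z_k)=\mathbf P(z_0)$.*

*Proof.* For (a), use Lemma 2(i) and take $n=1$. Then $\|w\|_\infty=O(r^{1/3})$, so the fixed-point argument is unchanged. Moreover $\int|\nabla^2w|^q=O(r^{2-5q/3})$, which tends to zero for $q<6/5$.

In (b), we have $H(z_k-z_0)\to0$ in $L^{6/5}$. The operator $H$ has injective symbol, so the elliptic estimate gives convergence in $W^{2,6/5}$. This space embeds in $W^{1,3}$, and Theorem 1(b) applies.

For (c), consider $z=z_0+\tau+w$, with $w$ as in the proof of Theorem 1 and $\tau$ a translation with $|\tau|\le\delta$ in a Euclidean norm. The derivation of (18), and equation (3), give

$$\mathbf J^\kappa(z)=\mathbf J^\kappa(z_0)+b+O(\delta)+o(1),\qquad\mathbf P(z)=\mathbf P(z_0)+\Lambda\tau+O(\delta^2)+o(1).$$

Here $o(1)$ refers to $r\to0$ and is uniform in $(\tau,b)$, and

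$$(\Lambda\tau)(\tau')=-\frac1{32\pi}\oint\tau\tau'\,|N\circ z_0|^2 .$$

A non-zero translation cannot vanish on an open set, so $\Lambda$ is negative-definite. Choose first $\delta$, and then $r$, small. The map

$$(\tau,b)\mapsto\Big(\tau-\Lambda^{-1}\big(\mathbf P(z)-\mathbf P(z_0)\big),\ b-\mathbf J^\kappa(z)+\mathbf B(z)\Big)$$

then sends $\{|\tau|\le\delta\}\times\{|b-b_0|\le1\}$ into itself. A fixed point gives both equalities, and we let $\delta$ and $r$ tend to zero. ∎

### 3.5. Center-of-mass foliations

A center of mass ought to have a history. One might hope to exclude the cuts above by requiring them to belong to a smooth, non-crossing, family of centers of mass. This does not help.

**Theorem 3.** *Let $z_t$, for $t$ in an open interval $I$ (possibly all of $\mathbb R$), be a smooth family of cuts with $\partial_tz_t>0$. Suppose $\dot N$ is non-zero somewhere on each. Let $S:I\to\mathbb R^3$ be smooth, $\eta:I\to(0,\infty)$ continuous, and $\kappa$ arbitrary. Then there is a smooth family $\tilde z_t$, foliating the same region, with*

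$$|\tilde z_t-z_t|+|\partial_t(\tilde z_t-z_t)|<\eta(t),\qquad\mathbf J^\kappa(\tilde z_t)=\mathbf B_{S(t)}\big(\mathbf P(\tilde z_t)\big).$$

*Proof.* Decrease $\eta$ so that $\eta(t)<\min_x\partial_tz_t$ and $\eta\to0$ at the ends of $I$. The stated inequality then ensures that the $\tilde z_t$ foliate the same region.

The vectors (12), with $z_t$ in place of $z_0$, depend smoothly on $t$. By Lemma 2(i), there is a locally finite cover of $I$ by intervals $I_\mu$, each with six pairs $(x_{\mu i},\varphi_{\mu i})$ whose vectors $v_{\mu i}(t)$ form a basis of $\mathfrak g^*$ for $t\in I_\mu$. Include also the profiles $-\varphi_{\mu i}$, whose vectors are $-v_{\mu i}(t)$. Translate all the profiles in $y$ so that their supports are disjoint.

Choose $\chi_\mu\in C_c^\infty(I_\mu)$ with $\sum\chi_\mu^3=1$. Let $b_{\mu i}(t)$ be the components of $b\in\mathfrak g^*$ in the basis $v_{\mu i}(t)$. Give the profiles $\pm\varphi_{\mu i}$ the amplitudes

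$$a^\pm_{\mu i}(t,b)=\chi_\mu(t)\Big[\tfrac12\Big(\sqrt{1+b_{\mu i}^2}\pm b_{\mu i}\Big)\Big]^{1/3}.$$

These are smooth. Relabeling by a single index, we have $\sum_ja_j^3v_j(t)=b$. For $\epsilon>0$, put

$$w=\epsilon\sum_ja_j(t,b)\,\varphi_j\Big(\frac{x-x_j}{\epsilon^3}\Big).$$

Locally in $t$ the sum is finite, and its terms have disjoint supports for small $\epsilon$.

Substitute $x=x_j+\epsilon^3y$ in the $j$th term. Then $\mathbf J^\kappa(z_t+w)-\mathbf J^\kappa(z_t)$ becomes

$$\sum_j\int\epsilon^6\Big[L\big(z_t+\epsilon a_j\varphi_j(y),\,x,\,\nabla z_t+\epsilon^{-2}a_j\nabla\varphi_j(y)\big)-L(z_t,x,\nabla z_t)\Big]d^2y .$$

Because $L$ is a cubic polynomial in its last argument, this extends smoothly through $\epsilon=0$, where its value is $b$. Likewise $\mathbf P(z_t+w)$ extends smoothly, with value $\mathbf P(z_t)$. So the equation

$$\mathbf J^\kappa(z_t+w)=\mathbf B_{S(t)}\big(\mathbf P(z_t+w)\big)$$

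is smooth in $(t,b,\epsilon)$. At $\epsilon=0$ it reads $b=\mathbf B_{S(t)}(\mathbf P(z_t))-\mathbf J^\kappa(z_t)$. The implicit function theorem gives a smooth solution $b(t,\epsilon)$ on a neighborhood of $I\times\{0\}$.

Now let $\epsilon$ depend on $t$, and set $\tilde z_t=z_t+w$ with $b=b(t,\epsilon(t))$. Then

$$\partial_tw=\epsilon\sum_j\frac{da_j}{dt}\,\varphi_j+\epsilon'\sum_ja_j\,\big(\varphi_j-3y\cdot\nabla\varphi_j\big).$$

So $|w|+|\partial_tw|=O(\epsilon+|\epsilon'|)$, locally uniformly in $t$. All the requirements are met once $\epsilon+|\epsilon'|$ lies below a certain positive continuous function on $I$. A sum $\epsilon=\sum\epsilon_\mu\chi_\mu^2$, with sufficiently small constants $\epsilon_\mu>0$, has this property. ∎

## 4. Discussion

The Dray–Streubel angular momentum is continuous, in the uniform norm, in each of its two cuts separately. When the two are identified, it takes every value in every neighborhood of a cut meeting the radiation. Under the hypothesis of Theorem 3, one space–time has a center-of-mass foliation along which the spin is always zero. It has another, as close to the first as we like, along which the spin is as large as we like.

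Helfer regarded the non-invariance of the spin as the lesser of his two concerns. For self-consistent cuts the two have the same cause, and the spin is no better determined than the center of mass.

The results also limit the ancillary conditions which could resolve the problem. A condition which is open in the uniform norm, or in a Hölder norm of exponent less than one, leaves the spin arbitrary if it admits any cut meeting the radiation. An example is the requirement that finitely many supermomenta lie within given tolerances, since each of these has order zero. To make the angular momentum stable one must control more of the cut's derivatives. Theorems 1 and 2 give the thresholds where $\psi_4\neq0$: the space $L^3$ for the gradient, and $L^{6/5}$ for the shear.

This is no objection to prescriptions which fix the cut by an elliptic equation, such as Moreschi's nice sections (Dain and Moreschi 2000, Moreschi 2002). Nor does it apply to definitions which correct the origin non-locally by a potential for the shear (Helfer 2007, Chen et al 2021, Javadinezhad and Porrati 2023). The Chen–Wang–Yau and twistor angular momenta are known to be continuous in the uniform norm (Chen et al 2022, Helfer 2022). Theorem 1 shows that no choice of the local shear term in (5) can achieve the same.

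One case has been left open. For $\kappa=-\frac12$ or $-2$, I have not determined the attainable angular momenta at a cut near which the news is non-zero but exactly independent of $u$. For the Dray–Streubel charges, Theorem 1 covers every cut.
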